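# A proof without iteration of the global maximum estimate for generalized Forchheimer gas flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Celik, Hoang and Kieu proved a global $L^\infty$ estimate for generalized Forchheimer flows of isentropic gases with prescribed volumetric flux on the boundary. Their proof uses special trace and Sobolev inequalities and a non-homogeneous Moser iteration. We give a short proof from one energy inequality in $W^{1,1}$ and one scalar differential inequality. It covers a larger range of integrability exponents, gives all powers in closed form, and removes a factor that grows with time. The same energy inequality gives the estimates in terms of initial and boundary data.

## 1. The problem and the results

Let $U\subset\mathbb R^n$, $n\ge2$, be a bounded open set with Lipschitz boundary $\Gamma$ and outer normal $\vec\nu$. Let $0<\lambda\le1$ and

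$$g(s)=\sum_{i=0}^N a_is^{b_i},\qquad a_i>0,\qquad 0=b_0<\dots<b_N=:b .$$

We consider nonnegative solutions $u$ of

$$\rho_t=\operatorname{div}A\ \text{ in }U\times(0,T],\qquad A\cdot\vec\nu=-\varphi\rho\ \text{ on }\Gamma\times(0,T],\qquad u(\cdot,0)=u_0, \tag{1}$$

where the density $\rho$ and the flux $A$ are determined by

$$\rho=u^\lambda,\qquad g(|A|)\,A=\nabla u. \tag{2}$$

This is the problem of [1], where $A$ is written $K(|\nabla u|)\nabla u$. Put

$$\delta=1-\lambda,\qquad a=\frac b{b+1},\qquad \mu=\lambda b-\delta=\frac{a-\delta}{1-a}.$$

As in [1], we assume $\mu>0$, the "super-critical" case. With $\varphi^-=\max\{-\varphi,0\}$, write

$$L(t)=1+\|\varphi^-(t)\|_{L^\infty(\Gamma)},\qquad \Phi_t=\|\varphi^-\|_{L^\infty(\Gamma\times(0,t))}.$$

Also as in [1], the results are a priori estimates for solutions regular enough to justify testing the equation and integrating by parts. For definiteness, take $u,\nabla u,\rho_t$ continuous on $\overline U\times(0,T]$, with $u_0$ attained in the norms in which it appears. Remark 1 explains why prior boundedness is not essential. Constants $C$ depend only on $U,g,\lambda$ and the fixed integrability exponent.

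### Known results

The main result of [1] is the following. Set

$$\alpha_*=\frac{n(a-\delta)}{2-a},\qquad x_*=\frac{2+\sqrt{(2-a)(2+1/n)-1}}{1-a}.$$

**Theorem A** (Celik–Hoang–Kieu [1, Theorem 6.6]). *Let $\Gamma$ be $C^1$, let $\alpha_0>\max\{1+\lambda,(1+x_*)\alpha_*\}$, and let $\beta=\beta_0:=\alpha_0+\mu\alpha_0/(\alpha_0-n\mu)$. There are $C,\tilde\mu,\tilde\nu,\omega_1,\omega_2,\omega_3>0$ such that, for all $T>0$ and $0<\sigma<1$,*

$$\begin{aligned}\|u\|_{L^\infty(U\times(\sigma T,T))}\le{}& C\Big(1+\frac1{\sigma T}\Big)^{\omega_1}(1+T)^{\omega_2}(1+\Phi_T)^{\omega_3}\\&\times\max\Big\{\|u\|_{L^\beta(U\times(0,T))}^{\tilde\mu},\ \|u\|_{L^\beta(U\times(0,T))}^{\tilde\nu}\Big\}.\end{aligned}\tag{3}$$

Together with a local-in-time $L^\beta$ estimate, this bounds $u$ in terms of $u_0$ and $\varphi$ [1, Theorem 6.8].

Estimate (3) is a global version of an interior estimate of Surnachev [7]. The later papers [2, 3] treat models with gravity, sources or rotation, again by Moser iteration. For equations linear in $u_t$, global bounds were obtained by De Giorgi iteration in [4] for Dirichlet data and in [8] for nonlinear boundary conditions. The proofs of (3) for problem (1) that I know of are those of [1] and its generalization [2].

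### What is new

**Theorem 1.** *Let $\beta>(n+1)\mu$ and $0<\tau\le T$. Put*

$$B_\tau=\tau^{-1}+(1+\Phi_\tau)^{b+2},\qquad \mathcal M(X)=\max\Big\{X^{\frac1{\beta+(n+1)\delta}},\ X^{\frac1{\beta-(n+1)\mu}}\Big\}.$$

*Then*

$$\|u(\tau)\|_{L^\infty(U)}\le C\,\mathcal M\Big(B_\tau^{\,n+1}\int_0^\tau\!\!\int_Uu^\beta\Big).$$

**Theorem 1 contains Theorem A.** Since $x_*>2/(1-a)$, the hypothesis of Theorem A gives $\alpha_0>\frac{2-a}{1-a}\alpha_*=n\mu$. Hence $\beta_0>\alpha_0+\mu>(n+1)\mu$. For $\sigma T<\tau\le T$ we have $1\le B_\tau\le(1+\frac1{\sigma T})(1+\Phi_T)^{b+2}$. So (3) holds, for every $\beta>(n+1)\mu$, with

$$\tilde\mu=\frac{\beta}{\beta+(n+1)\delta},\quad \tilde\nu=\frac\beta{\beta-(n+1)\mu},\quad \omega_1=\frac{n+1}{\beta-(n+1)\mu},\quad \omega_3=(b+2)\omega_1 \tag{4}$$

and any $\omega_2\ge0$.

Section 4 recovers [1, Theorem 6.8] and extends it to less integrable initial data. For example, take $n=3$ and $\lambda=b=1$. Then [1] needs an exponent above $9.7$, both in (3) and for $u_0$. We need $\beta>4$ in (3), and $u_0\in L^\alpha$ with $\alpha>3$.

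The main contribution is the proof, which rests on two observations.

1. **Working in $W^{1,1}$ makes the energy estimate homogeneous.** The boundary condition prescribes the normal velocity. Where the speed $|A|/\rho$ exceeds a multiple of $L$, dissipation absorbs the gradient term in the $W^{1,1}$ trace inequality. Elsewhere, (2) bounds $|\nabla\rho|/\rho$ pointwise. Both nonlinearities and the boundary term thus reduce to one potential, of size $u^\mu$ for large $u$.
2. **A level proportional to $t^{-1/\mu}$ replaces all time cutoffs.** Above this level, the error $1/t$ caused by its motion is also of size $u^\mu$.

Consequently we do not need the weighted trace and Sobolev inequalities of [1, Lemmas 2.1–2.3]. The two sequences of exponents and the tracking of constants along them [1, Lemmas 6.3–6.5] also disappear, as do the recursion lemmas [1, Lemmas A.1–A.2].

Truncation is De Giorgi's idea. Concluding with a differential inequality in the level is classical [5, Chapter 2, Lemma 5.1], and we include the short argument. Perthame and Vasseur [6] used a continuous family of time-dependent levels in place of iteration for Keller–Segel systems.

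Besides Hölder's and Young's inequalities, we use only the classical trace and Sobolev inequalities

$$\|f\|_{L^1(\Gamma)}+\|f\|_{L^{n/(n-1)}(U)}\le C_U\|f\|_{W^{1,1}},\qquad \|f\|_{W^{1,1}}=\int_U(|f|+|\nabla f|). \tag{5}$$

By Hölder's inequality, (5) implies, for $f\ge0$ and $0<\theta\le1$,

$$\int_Uf^{1+\theta/n}\le C\,\|f\|_{W^{1,1}}^\theta\Big(\int_Uf\Big)^{1-\theta+\theta/n}. \tag{6}$$

## 2. The energy inequality

**Lemma.** *Let $\zeta(t)$ be positive, nondecreasing and $C^1$ for $t>0$. Put $z=\zeta\rho$ and $w=(z-k)_+$. Suppose that either $k>0$ and $q=2$, or $k=0$ and $q\ge1+1/\lambda$. Then*

$$\frac d{dt}\int_Uw^q+L\,\|w^q\|_{W^{1,1}}\le C\int_{\{z>k\}}Fz^q,\qquad F=\frac{\zeta'}\zeta+L^{b+2}\big(u^{-\delta}+u^\mu\big), \tag{7}$$

*with $C$ independent of $k$ and $\zeta$.*

*Proof.* In both cases $q\ge2$, and $w^{q-1}$ and $zw^{q-1}$ are locally Lipschitz functions of $u$. On $E=\{x:z(x,t)>k\}$ define the speed $V=|A|/\rho$. By (2), $A$ points in the direction of $\nabla z$, so $\zeta A\cdot\nabla z=Vz|\nabla z|$ on $E$. Testing (1) with $\zeta w^{q-1}$ gives

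$$\frac1q\frac d{dt}\int_Uw^q+(q-1)\int_EVzw^{q-2}|\nabla z|=\frac{\zeta'}\zeta\int_Ezw^{q-1}-\int_\Gamma\varphi\,zw^{q-1}. \tag{8}$$

Both $w^q$ and $zw^{q-1}$ vanish outside $E$. On $E$ they are at most $z^q$, and their gradients have length at most $qzw^{q-2}|\nabla z|$. By (5), with $c=1+qC_U$,

$$\frac Lq\|w^q\|_{W^{1,1}}-\int_\Gamma\varphi\,zw^{q-1}\le cL\int_E\big(z^q+zw^{q-2}|\nabla z|\big).$$

Combining this with (8) and $q-1\ge1$, we get

$$\frac1q\Big(\frac d{dt}\int_Uw^q+L\|w^q\|_{W^{1,1}}\Big)\le\Big(\frac{\zeta'}\zeta+cL\Big)\int_Ez^q+\int_E(cL-V)\,zw^{q-2}|\nabla z| .$$

Where $V\ge cL$, the last integrand is nonpositive. Where $V<cL$, we use (2) and $g(s)\le g(1)(1+s^b)$ to obtain

$$\frac{|\nabla z|}z=\lambda\frac{|\nabla u|}u=\lambda\frac{\rho V\,g(\rho V)}u\le CL^{b+1}\big(u^{-\delta}+u^\mu\big).$$

So the last integrand is at most $CL^{b+2}(u^{-\delta}+u^\mu)z^q$ throughout $E$. Since $L\ge1$ and $u^{-\delta}+u^\mu\ge1$, the term $cLz^q$ obeys the same bound. ∎

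## 3. Proof of Theorem 1

Let $Q=U\times(0,\tau)$. We may assume that $\Phi_\tau<\infty$ and $0<\iint_Qu^\beta<\infty$. We may also assume that $u$ is regular up to $t=0$: otherwise start at time $\eta>0$ and let $\eta\to0$ in the final estimate.

**Step 1: the moving level.** Let $\varepsilon>0$ be a constant, to be fixed in Step 2, and put

$$M=\mathcal M\Big(\varepsilon^{-2(n+1)}B_\tau^{\,n+1}\iint_Qu^\beta\Big),\qquad \Lambda=B_\tau\max\{M^{-\delta},M^\mu\},\qquad J=\iint_Q\Big(\frac uM\Big)^\beta .$$

The inverse function of $\mathcal M$ is $M\mapsto\min\{M^{\beta+(n+1)\delta},M^{\beta-(n+1)\mu}\}$. Thus the choice of $M$ says exactly that $\Lambda J^{1/(n+1)}=\varepsilon^2$. Take

$$\zeta(t)=M^{-\lambda}(t/\tau)^{\lambda/\mu},\qquad z=\zeta\rho=\Big[\Big(\frac t\tau\Big)^{1/\mu}\frac uM\Big]^\lambda .$$

It suffices to prove $z\le2$ in $Q$, for then $u(\cdot,\tau)\le2^{1/\lambda}M$.

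For $1\le k\le2$ let

$$E_k=\{(x,t)\in Q:z>k\},\qquad m=m(k)=|E_k|/J .$$

On $E_k$ we have $(u/M)^\mu>\tau/t>1$. Hence $m\le1$. Since $\zeta'/\zeta=\lambda/(\mu t)$, we also have, on $E_k$,

$$F\le\Big(\frac\lambda{\mu\tau}+(1+\Phi_\tau)^{b+2}(M^{-\delta}+M^\mu)\Big)\Big(\frac uM\Big)^\mu\le C\Lambda\Big(\frac uM\Big)^\mu .$$

Define $\gamma>0$ by $2\gamma=\frac1{n+1}-\frac\mu\beta$. Hölder's inequality gives

$$\|F\|_{L^{n+1}(E_k)}\le C\Lambda J^{\mu/\beta}|E_k|^{2\gamma}=C\varepsilon^2m^{2\gamma}. \tag{9}$$

**Step 2: the excess above a level.** Let $w=(z-k)_+$ and $r=2+2/n$. As $t\to0$, we have $\int_Uw^2\le\zeta^2\int_U\rho^2\to0$. Apply (6) with $f=w^2$ and $\theta=1$, then (7) with $q=2$ integrated in time, and then Hölder's inequality:

$$\begin{aligned}\|w\|_{L^r(Q)}^2&\le C\Big(\sup_{0<t<\tau}\int_Uw^2\Big)^{\frac1{n+1}}\Big(\int_0^\tau\|w^2\|_{W^{1,1}}\,dt\Big)^{\frac n{n+1}}\\&\le C\iint_{E_k}Fz^2\le C\,\|F\|_{L^{n+1}(E_k)}\|z\|_{L^r(E_k)}^2 .\end{aligned}\tag{10}$$

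By (9) and $z\le w+2$, there is a constant $C_1$, independent of $\varepsilon$ and $k$, such that

$$\|w\|_{L^r(Q)}\le C_1\varepsilon\,m^\gamma\big(\|w\|_{L^r(Q)}+2|E_k|^{1/r}\big).$$

Put $\kappa=\gamma/(1+\gamma)$ and fix $\varepsilon=\kappa/(4C_1)$. Since $m\le1$, the first term on the right can be absorbed, giving $\|w\|_{L^r(Q)}\le\kappa m^\gamma|E_k|^{1/r}$. By Hölder's inequality,

$$Z(k):=\frac1{\kappa J}\iint_Q(z-k)_+\le m(k)^{1+\gamma}\le1\qquad(1\le k\le2). \tag{11}$$

**Step 3: the excess vanishes.** The function $Z$ is Lipschitz and nonincreasing, with $Z'=-m/\kappa$ almost everywhere. By (11), $Z^{1-\kappa}\le m$. If $Z(2)>0$, then

$$(Z^\kappa)'=-mZ^{\kappa-1}\le-1\quad\text{a.e. on }[1,2].$$

This gives $0<Z(2)^\kappa\le Z(1)^\kappa-1\le0$, a contradiction. Hence $Z(2)=0$, that is, $z\le2$ in $Q$. ∎

This completes the proof of Theorem 1, and so of Theorem A.

## 4. Estimates in terms of the data

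Let $\alpha\ge1+\lambda$ and $\alpha>n\mu$. Put

$$h=\frac\mu{\alpha-n\mu},\qquad \ell=\frac{(b+2)\alpha-n\mu}{\alpha-n\mu},$$

$$y(t)=1+\int_Uu(x,t)^\alpha\,dx,\qquad y_0=y(0),\qquad G(t)=\int_0^t\big(1+\|\varphi^-(s)\|_{L^\infty(\Gamma)}^\ell\big)\,ds .$$

These are the exponents of [1, Theorem 3.3]. Indeed, the number $\theta_\alpha$ of [1] satisfies $1-\theta_\alpha=(\alpha-n\mu)/(\alpha-\alpha_*)$. In the notation of [1], therefore, $h=\mu_{1,\alpha}/\alpha$ and $\ell=\frac{2-a}{(1-a)(1-\theta_\alpha)}$.

**Theorem 2.** *There is $C_*=C_*(U,g,\lambda,\alpha)>0$ with the following properties.*

*(i) If $C_*G(T)<y_0^{-h}$, then $y(t)\le\mathcal U_\alpha(t):=\big(y_0^{-h}-C_*G(t)\big)^{-1/h}$ on $[0,T]$.*

*(ii) If $C_*G(T)\le(1-2^{-h})y_0^{-h}$, then*

$$\sup_{[0,T]}y\le2y_0,\qquad \int_0^T\Big(\|u^\alpha\|_{W^{1,1}}+\int_Uu^{\alpha+\mu}\Big)dt\le Cy_0, \tag{12}$$

*and*

$$\|u(t)\|_{L^\infty(U)}\le C\big(B_t^{\,n+1}y_0\big)^{\frac1{\alpha-n\mu}}\qquad(0<t\le T). \tag{13}$$

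*Proof.* Write $W=\|u^\alpha\|_{W^{1,1}}$ and $P=\int_Uu^{\alpha+\mu}$. Apply the Lemma with $\zeta=1$, $k=0$ and $q=\alpha/\lambda$. Using $u^{\alpha-\delta}\le1+u^{\alpha+\mu}$ and adding $P$ to both sides, we get

$$y'+LW+P\le CL^{b+2}(1+P).$$

By (6) with $f=u^\alpha$ and $\theta=n\mu/\alpha<1$, followed by Young's inequality,

$$CL^{b+2}P\le C(LW)^\theta L^{b+2-\theta}y^{1-\theta+\theta/n}\le\tfrac12LW+CL^\ell y^{1+h}.$$

Since $L,y\ge1$ and $\ell\ge b+2$, it follows that

$$y'+\tfrac12W+P\le C_0\,G'\,y^{1+h}. \tag{14}$$

Set $C_*=hC_0$. Then $(y^{-h})'\ge-C_*G'$, which proves (i).

In case (ii), part (i) gives $y\le2y_0$. The integral of the right side of (14) is then at most $C_0(2y_0)^{1+h}G(T)\le Cy_0$, which proves (12). Theorem 1 with $\beta=\alpha+\mu$ now gives (13), because $B_t^{\,n+1}y_0\ge1$. ∎

**Corollary** (containing [1, Theorem 6.8]). *Let $\alpha=\beta$, where $\beta>(n+1)\mu$ and $\beta\ge1+\lambda$; in particular, $\beta=\beta_0$ is allowed. Let $0<\eta<\min\{1,T\}$, and take the exponents (4). Under the hypothesis of Theorem 2(i),*

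$$\|u\|_{L^\infty(U\times(\eta,T))}\le C\eta^{-\omega_1}(1+\Phi_T)^{\omega_3}\max\Big\{\Big(\int_0^T\mathcal U_\beta\Big)^{\tilde\mu/\beta},\Big(\int_0^T\mathcal U_\beta\Big)^{\tilde\nu/\beta}\Big\}.$$

*Under the hypothesis of Theorem 2(ii),*

$$\|u\|_{L^\infty(U\times(\eta,T))}\le C\eta^{-\omega_1}(1+\Phi_T)^{\omega_3}(1+T)^{\tilde\nu/\beta}\big(1+\|u_0\|_{L^\beta(U)}\big)^{\tilde\nu}.$$

*Proof.* Use (3) with $\sigma T=\eta$ and $\omega_2=0$. By Theorem 2, $\int_0^T\!\int_Uu^\beta$ is at most $\int_0^T\mathcal U_\beta$ in the first case and at most $2Ty_0$ in the second. ∎

## 5. Complements

Nothing in this section is needed for the results above.

### The gradient estimate

The other global estimate of [1], its Theorem 4.2, also follows from (12). The argument is that of [1], with (12) replacing the special trace inequality. As there, we assume enough regularity in time to test with $u_t$.

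**Proposition.** *Let $p=2-a$ and $\alpha>\max\{n\mu,1+\lambda+\mu\}$, and put $\ell_1=(b+2)\alpha/(\alpha-1-\lambda-\mu)$. Under the hypothesis of Theorem 2(ii), for $0<t\le T$,*

$$\begin{aligned}\int_0^t\!\!\int_Uu^\delta\rho_t^2+\int_U|\nabla u(t)|^p\le C\Big(&y_0+\int_U|\nabla u_0|^p+\int_\Gamma\varphi^+(\cdot,0)\,u_0^{1+\lambda}\\&+L(t)^{\ell_1}+\int_0^t\!\!\int_\Gamma|\varphi_t|^{\frac\alpha{\alpha-1-\lambda}}\Big).\end{aligned}$$

*Proof.* Let $H(0)=0$, and let $H'$ be the inverse function of $s\mapsto sg(s)$. Since $a_Ns^{b+1}\le sg(s)\le g(1)(1+s)^{b+1}$, we have $C^{-1}\xi^p-C\le H(\xi)\le C\xi^p$. Testing (1) with $u_t$ gives

$$\frac1\lambda\int_0^t\!\!\int_Uu^\delta\rho_t^2+\Big[\int_UH(|\nabla u|)+\frac1{1+\lambda}\int_\Gamma\varphi u^{1+\lambda}\Big]_0^t=\frac1{1+\lambda}\int_0^t\!\!\int_\Gamma\varphi_tu^{1+\lambda}.$$

On the right, $\varphi_tu^{1+\lambda}\le u^\alpha+|\varphi_t|^{\alpha/(\alpha-1-\lambda)}$, and $\int_0^t\!\int_\Gamma u^\alpha\le Cy_0$ by (5) and (12).

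The exponent conjugate to $p$ is $b+2$, and $\lambda(b+2)=1+\lambda+\mu$. So at time $t$, (5) and Young's inequality give, for any $\eta>0$,

$$\begin{aligned}-\int_\Gamma\varphi u^{1+\lambda}&\le CL\int_U\big(u^{1+\lambda}+u^\lambda|\nabla u|\big)\\&\le\eta\int_U|\nabla u|^p+C_\eta L^{b+2}\int_U\big(1+u^{1+\lambda+\mu}\big)\\&\le\eta\int_U|\nabla u|^p+C_\eta\big(y+L^{\ell_1}\big).\end{aligned}$$

Take $\eta$ small and use $y\le2y_0$. ∎

The interior estimates of [1, Section 5] are separate results and are not treated here.

### Remarks

**1. Prior boundedness is not essential.** In Section 3, regularity is used for the identity (8), for a local-in-time bound on $\int_U\rho^2$, and for the finiteness of the absorbed norm $\|w\|_{L^r(Q)}$. This last property is automatic when $\beta\ge2\lambda+\mu$, which holds throughout the range of Theorem A. Indeed, on $E_k$ we have $Fz^2\le C\Lambda(u/M)^{2\lambda+\mu}\le C\Lambda(u/M)^\beta$, so the first two inequalities in (10) give $w\in L^r(Q)$. Without continuity, the conclusion $z\le2$ gives $u\le CM$ almost everywhere in $U\times(\tau/2,\tau)$, which still implies (3).

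**2. The case $a\le\delta$.** Theorems 1 and 2 hold, with the same proofs, if $\mu$ is any positive number with $\mu\ge\lambda b-\delta$. One only adds the inequality $u^{\lambda b-\delta}\le u^{-\delta}+u^\mu$ in the Lemma. Thus the critical and sub-critical cases need no separate argument.

**3. Comparison of the powers.** Theorem A asserts only that $\tilde\mu$ and $\tilde\nu$ exist. Its proof in [1] produces the values

$$\tilde\mu_{\rm old}=\prod_{j\ge0}\frac{\alpha_j-1-\lambda}{\beta_j},\qquad \tilde\nu_{\rm old}=\prod_{j\ge0}\frac{\beta_j}{\alpha_j-(p-1)\mu}.$$

Here $p=2-a$, $\beta_j\uparrow\infty$, $\alpha_j\le\beta_j-\mu$, and $\beta_{j+1}\le\chi\alpha_j-(p-1)\mu$ with $\chi=1+p/n$. The values (4), with $\beta=\beta_0$, satisfy

$$\tilde\mu_{\rm old}\le\tilde\mu\le\tilde\nu\le\tilde\nu_{\rm old},$$

so our maximum in (3) never exceeds the old one.

To check this, put $d=(n+1)\mu$. The listed properties give $\beta_{j+1}-d\le\chi(\beta_j-d)$ and $\beta_j\le\chi^j\beta_0$. Since $\delta<2-p\le1/p$,

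$$\frac1{\tilde\mu_{\rm old}}\ge1+\sum_j\frac1{\beta_j}\ge1+\frac{n+p}{p\beta_0}\ge\frac1{\tilde\mu}.$$

Next let $x_j=\beta_j/(\beta_j-d)$. Since $d-d/\chi\le p\mu$, we have $x_{j+1}\ge(\beta_j-p\mu)/(\beta_j-d)$. As $x_j\to1$,

$$\tilde\nu=x_0=\prod_j\frac{x_j}{x_{j+1}}\le\prod_j\frac{\beta_j}{\beta_j-p\mu}\le\tilde\nu_{\rm old}.$$
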